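\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{\bf Claim}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\T{{\mathbb{T}}}
\def\Q{{\mathbb{Q}}}
\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\Diff{{\mathrm{Diff}}}
\def\PSL{{\mathrm{PSL}}}
\def\SL{{\mathrm{SL}}}
\def\GL{{\mathrm{GL}}}

\begin{document}

\title[On equivalence relations induced by Heine--Borel groups]{On equivalence relations induced by locally compact groups and diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

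\begin{abstract}
For a Polish group $G$, the relation $E(G)$ identifies $x,y\in G^\omega$ when $x(n)y(n)^{-1}$ converges. Let $H$ be a Polish group whose coarsely bounded subsets are relatively compact, such as a locally compact group or the diffeomorphism group of a closed manifold.

If $G$ is connected and has no nontrivial central sequences, then $E(G)\le_BE(H)$ iff $G$ is isomorphic to a closed subgroup of $H$. Consequently $E(\Diff(M))$ determines a simply connected closed manifold $M$ up to diffeomorphism.

Rigidity also holds without connectedness. If $G$ is a non-discrete, compactly generated, simple, totally disconnected locally compact group with no nontrivial central sequences, then $E(G)\le_BE(H)$ iff $H$ contains a suitable extension of $G$ by a compact group. The compact kernel is unavoidable in general, but it vanishes for linear $H$. In particular, $E(\PSL_n(\K))$ determines both $n$ and the $p$-adic field $\K$.
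\end{abstract}
\maketitle

\section{Introduction}

A space, or a topological group, is called {\it Polish} when it is separable and its topology comes from a complete metric. Let $E$ and $F$ be equivalence relations on Polish spaces $X$ and $Y$. A {\it Borel reduction} of $E$ to $F$ is a Borel map $\theta:X\to Y$ satisfying
$$xEy\iff\theta(x)F\theta(y)\qquad(x,y\in X).$$
We write $E\le_BF$ when there is one, $E\sim_BF$ when there are reductions in both directions, and $E<_BF$ when there is one only from $E$ to $F$. The books \cite{gao,kechris} contain the background we need.

Ding and Zheng \cite[Problem 1]{DZ1} asked how much of the structure of a Polish group can be read off from equivalence relations. As a tool they attached to each Polish group $G$ the relation $E(G)$ on $G^\omega$ given by
$$xE(G)y\iff\big(x(n)y(n)^{-1}\big)_n\mbox{ converges in }G.$$

The sharpest answers so far are their Rigid Theorems. Write $G_0$ for the identity component of $G$. Recall that $G$ is {\it TSI} if it has a compatible two-sided invariant metric, and {\it non-archimedean} if it has arbitrarily small open subgroups. For locally compact abelian groups, it is shown in \cite{DZ2} that $E(G)\le_BE(H)$ yields a continuous homomorphism $G_0\to H_0$ with non-archimedean kernel. In \cite{DZ3} this is extended to TSI groups $G$ and a large class of TSI groups $H$, which includes the TSI pro-Lie groups and the Banach spaces not containing $c_0$. Zheng \cite{Zh} studies locally compact TSI groups with open identity component.

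These theorems need both groups to be TSI. They also say nothing about non-archimedean groups, and indeed all uncountable non-archimedean TSI groups induce $E_0^\omega$ up to $\sim_B$ \cite[Theorem 3.5]{DZ1}. For groups that are not TSI, the results of \cite{DZ1,DZ3} separate large classes of groups but do not recover individual ones. This article proves Rigid Theorems without invariant metrics, and then without connectedness.

A subset of a Polish group $H$ is {\it bounded} (coarsely bounded, in the language of Rosendal \cite{Ro}) if, for every identity neighborhood $V$, it is contained in $(FV)^k$ for some finite $F\subseteq H$ and some $k$. We call $H$ {\it Heine--Borel} if its bounded subsets are relatively compact. Examples are all locally compact Polish groups, all pro-Lie Polish groups, and the group $\Diff(M)$ of $C^\infty$ diffeomorphisms of a closed manifold. Infinite dimensional Banach spaces are not Heine--Borel.

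A sequence $(g_n)$ in $G$ is {\it central} if $g_nf_ng_n^{-1}\to f$ whenever $f_n\to f$ in $G$. Borrowing a term from Connes \cite{Co}, we call $G$ {\it full} if every central sequence tends to $1_G$.

\begin{theorem}
Let $G$ be a Polish group and $H$ a Heine--Borel Polish group. If $E(G)\le_BE(H)$, then there is a continuous homomorphism $S:G_0\to H_0$ such that $\ker(S)$ is non-archimedean and every sequence $(g_n)$ with $S(g_n)\to1_H$ is central in $G_0$.
\end{theorem}

\begin{theorem}[Rigid Theorem for connected groups]
Let $G$ be a full connected Polish group and $H$ a Heine--Borel Polish group. Then $E(G)\le_BE(H)$ iff $G$ is topologically isomorphic to a closed subgroup of $H$.
\end{theorem}

Together with a theorem of Hurtado \cite{Hu}, this shows that Borel reducibility detects smooth structures. For example, the standard $7$-sphere and an exotic one \cite{Mi} give incomparable relations.

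\begin{theorem}
Let $M,M'$ be closed connected smooth manifolds of positive dimension. If $E(\Diff(M))\le_BE(\Diff(M'))$, then $\dim M\le\dim M'$, and in case of equality $M'$ is a finite smooth cover of $M$. If $M$ is simply connected, then
$$E(\Diff(M))\sim_BE(\Diff(M'))\iff M\mbox{ and }M'\mbox{ are diffeomorphic}.$$
\end{theorem}

Now let $\mathcal S$ be the class of totally disconnected locally compact Polish groups that are non-discrete, compactly generated and topologically simple. These groups are non-archimedean, and $E_0^\omega<_BE(G)<_B{=^+}$ for $G\in\mathcal S$ by \cite{DZ1,DZ3}. The full groups in $\mathcal S$ include the simple algebraic groups over non-archimedean local fields and the type-preserving automorphism groups of regular trees of finite degree at least $3$.

For a map $h:G\to N$ between topological groups and $a=(a_1,\dots,a_n)\in G^n$, put
$$h[a]=h(a_1)\,h(a_1^{-1}a_2)\cdots h(a_{n-1}^{-1}a_n).$$
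Say that $a,a'\in G^n$ are {\it $U$-close} if $a_i'a_i^{-1}\in U$ for all $i$. We call $h$ {\it stable} if $h(1_G)=1_N$ and, for each neighborhood $V$ of $1_N$, there is a neighborhood $U$ of $1_G$ such that $h[a']h[a]^{-1}\in V$ for all $U$-close $a,a'$ of any length. Stable maps are continuous, and continuous homomorphisms are stable. We call $H$ {\it residually linear} if its continuous finite dimensional representations over local fields separate points.

\begin{theorem}[Rigid Theorem for simple groups]
Let $G\in\mathcal S$ be full and let $H$ be a Heine--Borel Polish group. Then $E(G)\le_BE(H)$ iff some closed subgroup of $H$ admits a continuous homomorphism onto $G$ with compact kernel and a stable section. If $H$ is residually linear, this holds iff $G$ is topologically isomorphic to a closed subgroup of $H$.
\end{theorem}

The compact kernel cannot be removed. Example~\ref{example} gives a locally compact $H$ such that $E(\PSL_2(\Q_5))\le_BE(H)$, although every homomorphism $\PSL_2(\Q_5)\to H$ is trivial.

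\begin{theorem}
Let $G,H$ be simple algebraic groups over non-archimedean local fields of characteristic $0$, in the sense of Section~5. Then $E(G)\sim_BE(H)$ iff $G\cong H$. In particular, for such fields $\K,\K'$ and $n,m\ge2$,
$$E(\PSL_n(\K))\sim_BE(\PSL_m(\K'))\iff n=m\mbox{ and }\K\cong\K'.$$
\end{theorem}

The last result applies to every pair of locally compact Polish groups. A group {\it involves} $Q$ if one of its closed subgroups admits a continuous homomorphism onto $Q$.

\begin{theorem}
Let $G,H$ be Polish groups such that $H$ is locally compact and $E(G)\le_BE(H)$. Then $H$ involves every full $Q\in\mathcal S$ that $G$ involves.
\end{theorem}

The closest precedent for Theorems 1.4--1.6 that we know of is due to Shani \cite[Theorem 1.3]{Sh}. It concerns a different family of relations below $=^+$, the Clemens--Coskey jumps indexed by countable groups, and characterizes strong ergodicity between them by homomorphisms into subquotients.

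Our proofs study the cocycle of a reduction at a generic point. An ultrafilter limit, a device used in \cite{DZ1} for TSI groups, turns this cocycle into a stable map $h$. The main step shows that the products $h[a]$ along loops generate a relatively compact group. Its closure plays the role of the essential range in ergodic theory \cite{Sc}, and $h$ is a homomorphism modulo it. Loops are contracted by moves in finitely many conjugates of a small neighborhood, which is why connectedness is not needed.

{\bf Notation convention:} All groups are written multiplicatively, and sequences are multiplied coordinatewise. A neighborhood in a group is a neighborhood of the identity unless another point is named, and it need not be open. The symbol $\cong$ denotes topological isomorphism.

Section 2 establishes two continuity lemmas for arbitrary Polish groups, and Section 3 constructs the homomorphism. Theorems 1.1--1.3 are proved in Section 4, and Theorems 1.4--1.6 in Section 5.

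\section{Arbitrary Polish groups}

The group $c(G)$ of convergent sequences in a Polish group $G$ is Polish under uniform convergence \cite[Theorem 3.2]{DZ1}. The sets $c(G)\cap U^\omega$, for $U$ a neighborhood in $G$, form a neighborhood base of its identity. If $G$ is isomorphic to a closed subgroup of $H$, then clearly $E(G)\le_BE(H)$.

In this section and the next, $G,H$ are Polish groups and $\theta$ is a Borel reduction of $E(G)$ to $E(H)$. Fix a countable dense subgroup $D$ of $G$, and let $X=D^\omega$, where $D$ carries the discrete topology. Let $\Gamma$ be the countable group of eventually constant sequences in $D$. It acts on $X$ by left multiplication. Let $\Gamma_m$ consist of those $\gamma\in\Gamma$ with $\gamma(n)=1_G$ for $n<m$. For $b\in D$, let $b^{(j)}\in\Gamma_j$ be the sequence with $b^{(j)}(n)=b$ for $n\ge j$.

For $\gamma\in\Gamma$ and $x\in X$, define
$$\beta(\gamma,x)=\theta(\gamma x)\theta(x)^{-1}\in c(H),\qquad\alpha(\gamma,x)=\lim_k\beta(\gamma,x)(k)\in H.$$
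Both maps are cocycles:
\begin{equation}\label{cocycle}
\beta(\gamma\delta,x)=\beta(\gamma,\delta x)\beta(\delta,x),\qquad\alpha(\gamma\delta,x)=\alpha(\gamma,\delta x)\alpha(\delta,x).
\end{equation}
Each map $\beta(\gamma,\cdot):X\to c(H)$ is Borel, since $c(H)$ and $H^\omega$ induce the same Borel sets on $c(H)$. So we can fix a $\Gamma$-invariant dense $G_\delta$ set $C\subseteq X$ on which $\theta$ and all the maps $\beta(\gamma,\cdot)$ are continuous.

Part (a) of the next lemma is a form of Hjorth's continuity lemma (see \cite[Chapter 3]{Hj}). Part (b) uses that $\theta$ also preserves inequivalence.

\begin{lemma}\label{generic}
There is a $z\in C$ such that the following hold, where $C_m=\{x\in C:x|m=z|m\}$.
\begin{enumerate}
\item[(a)] For each neighborhood $V$ in $H$, there are a neighborhood $U$ in $G$ and $m\in\omega$ such that, for all $\gamma\in\Gamma_m$ and $x\in C_m$,
$$\gamma\in U^\omega\Longrightarrow\beta(\gamma,x)\in V^\omega.$$
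\item[(b)] For each neighborhood $U$ in $G$, there are a neighborhood $V$ in $H$ and $m\in\omega$ such that, for all $\gamma\in\Gamma_m$ and $x\in C_m$,
$$\beta(\gamma,x)\in V^\omega\Longrightarrow\gamma\in U^\omega.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\in D^{<\omega}$, put $C(s)=\{x\in C:s\subseteq x\}$. Call $s$ {\it good for $V$} if, for some $U$, the implication in (a) holds for all $\gamma\in\Gamma_{|s|}$ and $x\in C(s)$. Define {\it good for $U$} from (b) in the same way. By the Baire category theorem, applied to countable neighborhood bases, it suffices to show that every $s_0$ has an extension which is good for a given $V$, or for a given $U$. Suppose that $s_0$ has none.

Both cases use the following construction. Let $\gamma_0$ be the identity of $\Gamma$. Given $s_i$ and $\gamma_i$, we choose $t_i\supseteq s_i$, $x_i\in C(t_i)$ and $\delta_i\in\Gamma_{|t_i|}$. We put $\gamma_{i+1}=\gamma_i\delta_i$, and let $s_{i+1}\supsetneq t_i$ be an initial segment of $x_i$. In the end let $x=\bigcup_is_i$, let $\gamma\in D^\omega$ be the coordinatewise limit of $(\gamma_i)$, and put $y=\gamma x$.

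Below $|s_{i+1}|$, the sequences $x$ and $y$ agree with $x_i$ and $\gamma_{i+1}x_i$ respectively, and these two points lie in $C$. Since $C$ is $G_\delta$, taking each $s_{i+1}$ long enough ensures that $x,y\in C$. Put $w=\theta(y)\theta(x)^{-1}$. As $\theta$ is a reduction, $\gamma\in c(G)$ iff $w\in c(H)$. We make the choices so that this fails. Fix compatible complete metrics on $c(G)$ and $c(H)$.

(a) Take a symmetric open neighborhood $W$ with $W^7\subseteq V$. At stage $i$, pick $x'\in C(s_i)$ and put $p=\alpha(\gamma_i,x')$. Choose $k_i\ge i$ such that $\beta(\gamma_i,x')(k)\in pW$ for $k\ge k_i$. By continuity, there is a $t_i$ with $s_i\subseteq t_i\subseteq x'$ such that, for all $u,v\in C(t_i)$,
$$\beta(\gamma_i,u)(k)\in pW^2\quad(k\ge k_i),\qquad\theta(u)(k)\theta(v)(k)^{-1}\in W\quad(k\le k_i).$$
Since $t_i$ is not good for $V$, there are $x_i,\delta_i$ and $l_i$ with $\beta(\delta_i,x_i)(l_i)\notin V$, where $\delta_i$ is so close to the identity that $\gamma_{i+1}$ is within $2^{-i}$ of $\gamma_i$. The second condition on $t_i$ forces $l_i>k_i$.

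Put $w_i=\beta(\gamma_{i+1},x_i)=\beta(\gamma_i,\delta_ix_i)\beta(\delta_i,x_i)$. Then
$$w_i(k_i)\in pW^3,\qquad w_i(l_i)\in pW^2\,\beta(\delta_i,x_i)(l_i).$$
Hence $w_i(k_i)^{-1}w_i(l_i)$ is not in $W^2$, and so not in $\overline W$. Since $\theta$ is continuous on $C$, a long enough $s_{i+1}$ ensures that $w(k_i)^{-1}w(l_i)\notin\overline W$. Thus $w\notin c(H)$, whereas $\gamma\in c(G)$.

(b) We also choose open sets $B_i\subseteq c(H)$, starting from $B_0=c(H)$, such that $\overline{B_{i+1}}\subseteq B_i$, the diameter of $B_{i+1}$ is less than $2^{-i}$, and $\beta(\gamma_i,\cdot)$ maps $C(s_i)$ into $B_i$. At stage $i$, pick $x'\in C(s_i)$. Take a neighborhood $B$ of $\beta(\gamma_i,x')$ and a neighborhood $V$ in $H$ with $B\cdot(c(H)\cap V^\omega)\subseteq B_i$. Choose $t_i$ with $s_i\subseteq t_i\subseteq x'$ so long that $\beta(\gamma_i,\cdot)$ maps $C(t_i)$ into $B$, and that $\gamma_i$ is constant from $k_i=|t_i|-1\ge i$ on.

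Since $t_i$ is not good for $U$, there are $x_i,\delta_i$ and $l_i>k_i$ with $\beta(\delta_i,x_i)\in V^\omega$ and $\delta_i(l_i)\notin U$. By \eqref{cocycle}, $\beta(\gamma_{i+1},x_i)\in B_i$. So we can choose $B_{i+1}$ around this point, and then $s_{i+1}$ with $|s_{i+1}|>l_i$.

In the end $\gamma(k_i)^{-1}\gamma(l_i)=\delta_i(l_i)\notin U$ for all $i$, so $\gamma\notin c(G)$. On the other hand, $\beta(\gamma_i,x)\in B_i$, so these elements converge in $c(H)$. They converge coordinatewise to $w$, because $\gamma_ix\to y$ in $C$. Thus $w\in c(H)$.
\end{proof}

Fix such a $z$ from now on. Since $b^{(j)}z\to z$ in $C$ as $j\to\infty$, for all $\gamma\in\Gamma$ and $b\in D$ we have
\begin{equation}\label{far}
\begin{aligned}
\beta(\gamma,b^{(j)}z)&\to\beta(\gamma,z)&&\mbox{in }c(H),\\
\beta(b^{(j)},z)(k)&\to1_H&&\mbox{for each }k.
\end{aligned}
\end{equation}

\begin{lemma}\label{conjugate}
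Let $V$ be a closed symmetric neighborhood in $H$, and let $U,m$ satisfy Lemma~\ref{generic}(a) for $V$. For each $g\in D$ there are $q\in H$ and $m'\in\omega$ such that
$$\alpha(\gamma,x)\in q^{-1}V^3q\quad\mbox{for all }\gamma\in\Gamma_{m'}\cap(g^{-1}Ug)^\omega\mbox{ and }x\in C_{m'}.$$
\end{lemma}

\begin{proof}
Put $\eta=g^{(m)}$ and $q=\alpha(\eta,z)$. Choose $m'\ge m$ such that $\alpha(\eta,\cdot)$ maps $C_{m'}$ into $Vq$. For $\gamma,x$ as in the statement, we have $\eta\gamma\eta^{-1}\in\Gamma_m\cap U^\omega$ and $\eta x\in C_m$. Therefore
$$\alpha(\eta,\gamma x)\,\alpha(\gamma,x)\,\alpha(\eta,x)^{-1}=\alpha(\eta\gamma\eta^{-1},\eta x)\in V.$$
Both $x$ and $\gamma x$ lie in $C_{m'}$, so $\alpha(\gamma,x)\in(Vq)^{-1}V(Vq)$.
\end{proof}

\section{Heine--Borel Polish groups}

\begin{proposition}
Locally compact Polish groups are Heine--Borel. So are closed subgroups and countable products of Heine--Borel Polish groups.
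\end{proposition}

\begin{proof}
If $V$ is compact, then so is $(FV)^k$. For the second assertion, note that continuous homomorphisms send bounded sets to bounded sets, and apply this to the inclusion or to the projections.
\end{proof}

\begin{definition}
A Polish group is {\it normally connected} if, for each neighborhood $U$, it is generated by finitely many conjugates of $U$.
\end{definition}

Connected groups are normally connected. The conjugating elements can always be taken from a prescribed dense set. Indeed, if $U'$ is symmetric, $(U')^3\subseteq U$ and $d\in U'g$, then $g^{-1}U'g\subseteq d^{-1}Ud$.

All the results stated in the introduction rest on the following theorem.

\begin{theorem}\label{main}
With the notation of Section 2, let $G'$ be an open subgroup of $G$, and assume one of the following.
\begin{enumerate}
\item[(A)] $G$ is normally connected, $H$ is Heine--Borel, and $G'=G$.
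\item[(B)] $V_0$ is a compact symmetric neighborhood in $H$, $U_0$ is an open symmetric neighborhood satisfying Lemma~\ref{generic}(a) for $V_0$, and $G'$ is generated by finitely many sets $g^{-1}U_0g$ with $g\in D$.
\end{enumerate}
Put $D'=D\cap G'$. Then there are a closed subgroup $N$ of $H$, a compact normal subgroup $L$ of $N$, and a continuous homomorphism $S:G'\to N/L$ with dense image, such that:
\begin{enumerate}
\item[(1)] the restriction of $S$ to $D'$ lifts to a stable map $h:D'\to N$;
\item[(2)] for each neighborhood $U$ in $G'$, there are neighborhoods $U'$ in $G'$ and $O$ in $N/L$ such that $gU'g^{-1}\subseteq U$ whenever $S(g)\in O$;
\item[(3)] in case {\rm(A)}, $L$ is trivial if $G$ is connected or $H$ is residually linear.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (A), call every closed symmetric neighborhood in $H$ {\it admissible}. In case (B), only $V_0$ is admissible. In both cases:
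\begin{itemize}
\item[$(*)$] a subset of $H$ is relatively compact if, for each admissible $V$, it is contained in $(FV)^k$ for some finite $F$ and some $k$.
\end{itemize}
To an admissible $V$ we attach the following data. Take an open symmetric $U$ satisfying Lemma~\ref{generic}(a) for $V$, and $g_1,\dots,g_r\in D$, such that the sets $g_i^{-1}Ug_i$ generate $G'$. Put $W_i=D\cap g_i^{-1}Ug_i$, and let $q_i$ be given by Lemma~\ref{conjugate} for $g_i$.

The sets $W_i$ generate $D'$. Indeed, the subgroup they generate is dense in $G'$ and contains the relatively open set $W_1$, so it is dense and open in $D'$.

\begin{claim}
For each $b\in D'$, the set $\{\alpha(b^{(j)},z):j\in\omega\}$ is relatively compact.
\end{claim}

\begin{proof}
Let $V$ be admissible, and write $b=u_1\cdots u_t$ with $u_s\in W_{i_s}$. By \eqref{cocycle}, $\alpha(b^{(j)},z)$ is the product of the elements $\alpha(u_s^{(j)},x_s)$, where $x_s=u_{s+1}^{(j)}\cdots u_t^{(j)}z\in C_j$. By Lemma~\ref{conjugate}, for all but finitely many $j$ this product lies in $\prod_sq_{i_s}^{-1}V^3q_{i_s}$. Now apply $(*)$.
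\end{proof}

Fix a nonprincipal ultrafilter $\mathcal F$ on $\omega$, and define $h:D'\to H$ by
$$h(b)=\lim_{j\to\mathcal F}\alpha(b^{(j)},z).$$
Then $h(1_G)=1_H$. By \eqref{cocycle} and \eqref{far}, for $\gamma\in\Gamma$ and $b\in D'$,
\begin{equation}\label{limit}
\lim_{j\to\mathcal F}\alpha(\gamma b^{(j)},z)=\alpha(\gamma,z)h(b).
\end{equation}
A {\it path} is a nonempty finite sequence in $D'$. A {\it loop} is a path whose last term is $1_G$.

\begin{claim}\label{stable}
If $V$ is closed and $U$ satisfies Lemma~\ref{generic}(a) for $V$, then $h[a']h[a]^{-1}\in V$ for all $U$-close paths $a,a'$. In particular, $h$ is stable. If $V$ is admissible and $a,a'$ are $W_i$-close, then $h[a']h[a]^{-1}\in q_i^{-1}\overline{V^3}q_i$.
\end{claim}

\begin{proof}
Let $a=(a_1,\dots,a_n)$, and put $a_0=1_G$ and $b_s=a_{s-1}^{-1}a_s$. For $j_1<\dots<j_n$, let $\gamma=b_1^{(j_1)}\cdots b_n^{(j_n)}$. This sequence takes the values $a_0,a_1,\dots,a_n$ in turn, with jumps at $j_1,\dots,j_n$. Applying \eqref{limit} $n$ times, beginning with the innermost limit, gives
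$$\lim_{j_1\to\mathcal F}\cdots\lim_{j_n\to\mathcal F}\alpha(\gamma,z)=h[a].$$
Define $\gamma'$ from $a'$ with the same jumps. Then $\gamma'\gamma^{-1}\in\Gamma_{j_1}$ takes its values in $U$ (respectively, in $W_i$), $\gamma z\in C_{j_1}$, and
$$\alpha(\gamma',z)\alpha(\gamma,z)^{-1}=\alpha(\gamma'\gamma^{-1},\gamma z).$$
For large $j_1$, this element lies in $V$ by Lemma~\ref{generic}(a) (respectively, in $q_i^{-1}V^3q_i$ by Lemma~\ref{conjugate}). Take the iterated limit.
\end{proof}

Let $\Lambda=\{h[a]:a\mbox{ is a loop}\}$ and $L=\overline\Lambda$. If $c$ is a loop, then $h[c^\smallfrown a]=h[c]h[a]$ for every path $a$. So $\Lambda$ and $L$ are semigroups containing $1_H$. For admissible $V$ and $i\le r$, put
$$P_i=\{h[a']h[a]^{-1}:a,a'\mbox{ are $W_i$-close loops}\},\qquad R_i=\overline{P_i}.$$
By Claim~\ref{stable}, $R_i\subseteq q_i^{-1}\overline{V^3}q_i\subseteq q_i^{-1}V^4q_i$.

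\begin{claim}\label{compact}
$L$ is a compact group. For each admissible $V$, the sets $R_i$ are normal subgroups of $L$, and $L=R_1\cdots R_r$.
\end{claim}

\begin{proof}
We first show that, for a loop $a$ and $t\ge1$,
\begin{equation}\label{contract}
\mbox{if every term of $a$ is in }(W_1\cdots W_r)^t,\mbox{ then }h[a]\in(P_1\cdots P_r)^t.
\end{equation}
Write each term as $a_k=u_{k,1}\cdots u_{k,rt}$ with $u_{k,s}\in W_s$, where the indices of $W$ are read modulo $r$. For the last term, take all the factors to be $1_G$. Let $a^s$ be the loop with terms $u_{k,s}\cdots u_{k,rt}$. Then $a^1=a$, the loop $a^{rt+1}$ is constantly $1_G$, and $a^{s+1},a^s$ are $W_s$-close. Now \eqref{contract} follows from $h[a]=\prod_{s=1}^{rt}h[a^s]h[a^{s+1}]^{-1}$. Since the $W_i$ generate $D'$, every loop satisfies the hypothesis of \eqref{contract} for some $t$.

Let $\lambda=h[a]\in\Lambda$. For $n\ge1$, the power $\lambda^n$ is the value of $h[\,\cdot\,]$ on the loop obtained by repeating $a$ $n$ times, and this loop has the same terms as $a$. So for each admissible $V$, a single $t$ in \eqref{contract} works for all $n$. By $(*)$, the closure of $\{\lambda^n:n\ge1\}$ is compact. A compact subsemigroup of a topological group is a subgroup, so $\lambda^{-1}\in L$. It follows that $L$ is a closed subgroup of $H$.

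Now fix an admissible $V$. The set $R_i\subseteq L$ is symmetric and contains $1_H$. Prefixing two $W_i$-close loops by a loop $c$ shows that $h[c]P_ih[c]^{-1}\subseteq P_i$. So $\ell R_i\ell^{-1}\subseteq R_i$ for all $\ell\in L$, and equality holds because $L$ is a group. Let $p=h[a']h[a]^{-1}$ and $p'=h[c']h[c]^{-1}$ come from two pairs of $W_i$-close loops. Then
$$p\cdot h[a]\,p'\,h[a]^{-1}=h[a'^\smallfrown c']\,h[a^\smallfrown c]^{-1}\in P_i.$$
Hence $pR_i=p\,h[a]R_ih[a]^{-1}\subseteq R_i$ for each $p\in P_i$. Thus $R_i$ is a closed normal subgroup of $L$.

Consequently $R_1\cdots R_r$ is a subgroup, and it contains $\Lambda$ by \eqref{contract}. So $\Lambda\subseteq\prod_{i\le r}q_i^{-1}V^4q_i$. This holds for every admissible $V$, so $L$ is compact by $(*)$. Then $R_1\cdots R_r$ is compact, and it equals $L$.
\end{proof}

Let $N$ be the closed subgroup generated by $h(D')$. Take $b,b'\in D'$ and a loop $a=(a_1,\dots,a_n)$. The loops $(b,1_G)$, $(b,ba_1,\dots,ba_n,1_G)$ and $(b,bb',1_G)$ show that
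$$h(b)h(b^{-1}),\qquad h(b)h[a]h(b^{-1}),\qquad h(b)h(b')h((bb')^{-1})$$
all belong to $L$. The first two facts, applied to $b$ and to $b^{-1}$, show that $h(b)$ normalizes $L$. So $L$ is normal in $N$, and the third shows that $b\mapsto h(b)L$ is a homomorphism $D'\to N/L$. This homomorphism has dense image, and it is continuous since $h$ is stable. Polish groups are complete in their two-sided uniformity, so it extends to a continuous homomorphism $S:G'\to N/L$. This gives (1).

\begin{claim}
Statement {\rm(2)} holds.
\end{claim}

\begin{proof}
We may assume that $U$ is closed. Take $V,m$ from Lemma~\ref{generic}(b) for $U$, and a neighborhood $V_1$ with $V_1^2\subseteq V$. As $L$ is compact, there are an open set $\Omega\supseteq L$ of $H$ and a neighborhood $V_2$ such that $qV_2q^{-1}\subseteq V_1$ for all $q\in\Omega$. Let $U'\subseteq G'$ be open and satisfy Lemma~\ref{generic}(a) for $V_2$. Let $O$ be the set of cosets in $N/L$ that are contained in $\Omega$. It is an open neighborhood in $N/L$, again because $L$ is compact.

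By density, it suffices to prove $gug^{-1}\in U$ when $g,u\in D'$, $S(g)\in O$ and $u\in U'$. Since $h(g)\in\Omega$, there is an $i\ge m$ such that $\eta=g^{(i)}$ satisfies $\alpha(\eta,z)\in\Omega$. Put $p=\beta(\eta,z)$, and choose $k_0$ with $p(k)\in\Omega$ for $k\ge k_0$. For $j\ge i$ we have $(gug^{-1})^{(j)}=\eta u^{(j)}\eta^{-1}$, so
$$\beta\big((gug^{-1})^{(j)},\eta z\big)=\big(\beta(\eta,u^{(j)}z)\,p^{-1}\big)\cdot\big(p\,\beta(u^{(j)},z)\,p^{-1}\big).$$
Let $j$ be large. The first factor is in $V_1^\omega$ by \eqref{far}. The coordinates of the second factor are in $V_1$: for $k<k_0$ by \eqref{far}, and for $k\ge k_0$ because $\beta(u^{(j)},z)\in V_2^\omega$. So the product is in $V^\omega$. Since $\eta z\in C_m$, Lemma~\ref{generic}(b) gives $gug^{-1}\in U$.
\end{proof}

It remains to prove (3), so assume (A). If $G$ is connected, we may take $r=1$ and $g_1=1_G$ for every admissible $V$. Then $L=R_1\subseteq V$ by Claims \ref{stable} and \ref{compact}, so $L$ is trivial.

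In general, if $a,a'$ are $W_i$-close loops, then the paths $(g_i,g_ia_1,\dots,g_ia_n)$ and $(g_i,g_ia_1',\dots,g_ia_n')$ are $U$-close. Claim~\ref{stable} therefore gives $h(g_i)R_ih(g_i)^{-1}\subseteq V$. Thus, for every neighborhood $V$, the group $L$ is generated by subgroups each of which has an $N$-conjugate inside $V$.

Let $\rho:H\to\GL_n(\K)$ be a continuous representation over a local field, and let $A$ be the linear span of $\rho(L)$ in the matrix algebra. Conjugation by $\rho(N)$ preserves the compact spanning set $\rho(L)$, so it acts on $A$ by a bounded family of linear maps. Hence, given $\varepsilon>0$, there is a $V$ such that $\|\rho(q\ell q^{-1})-I\|<\varepsilon$ for all $\ell\in L\cap V$ and $q\in N$. Here $\|\cdot\|$ is the maximum norm. So $\rho(L)$ is generated by subgroups of the $\varepsilon$-ball around $I$. For small $\varepsilon$, this ball is a group if $\K$ is non-archimedean, and it contains no nontrivial subgroup if $\K$ is archimedean. In both cases $\rho(L)$ is trivial. So $L$ is trivial when $H$ is residually linear.
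\end{proof}

\section{Connected groups and diffeomorphism groups}

When $L$ is trivial, $h$ agrees with $S$, and Lemma~\ref{generic}(b) yields more information.

\begin{lemma}\label{chain}
Let $G$ be connected, let $H$ be Heine--Borel, and let $S:G\to H$ be given by Theorem~\ref{main}. For each neighborhood $U$ in $G$, there are neighborhoods $U'$ in $G$ and $W$ in $H$ with the following property. If $a_0=1_G$ and $a_1,\dots,a_n\in G$ satisfy $a_{i-1}^{-1}a_i\in U'$ and $S(a_i)\in W$ for $1\le i\le n$, then $a_n\in U$.
\end{lemma}

\begin{proof}
We may assume that $U$ is closed. Take $V,m$ from Lemma~\ref{generic}(b) for $U$, an open neighborhood $W$ with $W^2\subseteq V$, and an open $U'$ satisfying Lemma~\ref{generic}(a) for $W$. By density, we may assume that all $a_i$ are in $D$.

We prove by induction on $i$ that, for every open set $O\ni S(a_i)$, there is a $\gamma\in\Gamma_m$ with
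$$\lim_k\gamma(k)=a_i,\qquad\beta(\gamma,z)\in(W^2)^\omega,\qquad\alpha(\gamma,z)\in O.$$
For $i=n$ and Lemma~\ref{generic}(b), this gives $\gamma\in U^\omega$, and hence $a_n\in U$.

For $i=0$, take the identity of $\Gamma$. Suppose the assertion holds for $i$. Let $O\ni S(a_{i+1})$ be open, and put $b=a_i^{-1}a_{i+1}$. Take $\gamma$ for $i$ and the open set $W\cap O\,S(b)^{-1}$, and consider
$$\beta(\gamma b^{(j)},z)=\beta(\gamma,b^{(j)}z)\,\beta(b^{(j)},z).$$
Since $\alpha(\gamma,z)\in W$, by \eqref{far} there is a $k_0$ such that $\beta(\gamma,b^{(j)}z)(k)\in W$ for all $k\ge k_0$ and all large $j$. Also $\beta(b^{(j)},z)\in W^\omega$ for large $j$. So for large $j$, the coordinates $k\ge k_0$ of the product are in $W^2$. For $k<k_0$, the $k$-th coordinate tends to $\beta(\gamma,z)(k)$, which lies in the open set $W^2$. Finally, by \eqref{limit}, $\alpha(\gamma b^{(j)},z)$ tends along $\mathcal F$ to $\alpha(\gamma,z)S(b)\in O$. So $\gamma b^{(j)}$ is as required for a suitable $j\ge m$.
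\end{proof}

\begin{theorem}\label{component}
Let $G$ be a Polish group and $H$ a Heine--Borel Polish group. If $E(G)\le_BE(H)$, then there is a continuous homomorphism $S:G_0\to H_0$ such that $\ker(S)$ is non-archimedean and every sequence $(g_n)$ with $S(g_n)\to1_H$ is central in $G_0$.
\end{theorem}

\begin{proof}
Since $E(G_0)\le_BE(G)$, we may assume that $G$ is connected. Take $S:G\to H$ from Theorem~\ref{main}. Its image lies in $H_0$. Fix a neighborhood $U$ in $G$, and take $U',W$ from Lemma~\ref{chain}, with $U'$ symmetric. The subgroup generated by $U'\cap\ker(S)$ is open in $\ker(S)$, and it is contained in $U$ by that lemma. So $\ker(S)$ is non-archimedean.

Suppose $S(g_n)\to1_H$. By Theorem~\ref{main}(2), the maps $f\mapsto g_nfg_n^{-1}$ are equicontinuous at $1_G$. Put $\varphi_n(f)=g_nfg_n^{-1}f^{-1}$. Then
$$\varphi_n(f')^{-1}\varphi_n(f'')=f'\cdot g_n(f'^{-1}f'')g_n^{-1}\cdot f''^{-1}.$$
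So $G$ is covered by open sets $O$ such that $\varphi_n(f')^{-1}\varphi_n(f'')\in U'$ for all $f',f''\in O$ and all $n$. Let $f\in G$. By connectedness, there are $e_0=1_G,e_1,\dots,e_t=f$ such that any two consecutive terms lie in a common $O$. For each $i$ we have $S(\varphi_n(e_i))\to1_H$. So for large $n$, Lemma~\ref{chain} applies to $\varphi_n(e_0),\dots,\varphi_n(e_t)$ and gives $\varphi_n(f)\in U$.

As $U$ was arbitrary, $g_nfg_n^{-1}\to f$ for every $f$. By equicontinuity, $(g_n)$ is central.
\end{proof}

\begin{theorem}[Rigid Theorem for connected groups]\label{rigid}
Let $G$ be a full connected Polish group and $H$ a Heine--Borel Polish group. Then $E(G)\le_BE(H)$ iff $G$ is topologically isomorphic to a closed subgroup of $H$.
\end{theorem}

\begin{proof}
Suppose $E(G)\le_BE(H)$, and take $S$ from Theorem~\ref{component}. Since $G$ is full, $S(g_n)\to1_H$ implies $g_n\to1_G$. So $S$ is a topological isomorphism onto $S(G)$. This subgroup is then Polish, and hence closed in $H$. The converse is clear.
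\end{proof}

Fullness is needed here, since $E(\R)\le_BE(\T)$ \cite{DZ1}.

In the rest of this section, manifolds are smooth, closed, connected and of positive dimension. The group $\Diff(M)$ carries the $C^\infty$ topology, and $\Diff_0(M)$ is its identity component.

\begin{lemma}\label{diff}
The group $\Diff(M)$ is Heine--Borel, and $\Diff_0(M)$ is full.
\end{lemma}

\begin{proof}
Embed $M$ in some $\R^d$, and fix $C^r$ norms $\|\cdot\|_r$ on $C^\infty(M,\R^d)$. The set $V_r$ of diffeomorphisms $f$ with $\|f\|_r,\|f^{-1}\|_r\le\|{\rm id}\|_r+1$ is a neighborhood. By the chain rule, $\|f\|_r$ and $\|f^{-1}\|_r$ are bounded on each set $(FV_r)^k$ with $F$ finite. So on a bounded subset of $\Diff(M)$ they are bounded for every $r$. By the Arzel\`a--Ascoli theorem, any sequence in such a set has a subsequence along which both $f_n$ and $f_n^{-1}$ converge in $C^\infty$. The two limits are inverse to each other. Thus $\Diff(M)$ is Heine--Borel.

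Let $(g_n)$ be central in $\Diff_0(M)$, and let $\xi$ be a vector field with flow $\psi^t$. The field $\xi_n=(g_n)_*\xi$ has flow $\psi_n^t=g_n\psi^tg_n^{-1}$. By centrality, $\psi_n^t\to\psi^t$ in $C^\infty$, uniformly for $t\in[0,1]$. Regard these as maps into $\R^d$. For $0<\varepsilon\le1$, define bundle maps $TM\to M\times\R^d$ by
$$A_n=\int_0^\varepsilon d\psi_n^t\,dt,\qquad A=\int_0^\varepsilon d\psi^t\,dt.$$
Then $A_n\to A$ in $C^\infty$. Since $\frac{\partial}{\partial t}\psi_n^t=d\psi_n^t(\xi_n)$, we have $A_n\xi_n=\psi_n^\varepsilon-{\rm id}$, and likewise $A\xi=\psi^\varepsilon-{\rm id}$. Fix $\varepsilon$ so small that $A$ is injective on each fiber. Then for large $n$,
$$\xi_n=(A_n^*A_n)^{-1}A_n^*(\psi_n^\varepsilon-{\rm id}),$$
and the right side tends to $\xi$ in $C^\infty$. So $(g_n)_*\xi\to\xi$ for every vector field $\xi$.

Choose vector fields $\xi^1,\dots,\xi^l$ with no common zero. For $u\in C^\infty(M)$, we have $(g_n)_*(u\xi^i)=(u\circ g_n^{-1})\,(g_n)_*\xi^i$. Therefore
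$$u\circ g_n^{-1}=\frac{\sum_i\langle(g_n)_*(u\xi^i),(g_n)_*\xi^i\rangle}{\sum_i|(g_n)_*\xi^i|^2}\longrightarrow u\quad\mbox{in }C^\infty(M).$$
Taking for $u$ the coordinate functions of $\R^d$ gives $g_n^{-1}\to{\rm id}$.
\end{proof}

The next statement is Hurtado's classification, specialized to closed connected manifolds. In general it describes a homomorphism by finite covers of $M$ embedded as open subsets of $M'$. In our setting such a subset is compact, and so it is all of $M'$. Another proof is given by Chen and Mann \cite{CM}.

\begin{theorem}[Hurtado {\cite[Theorem 1.3]{Hu}}]\label{hurtado}
If $\dim M\ge\dim M'$ and there is a nontrivial homomorphism $\Diff_0(M)\to\Diff_0(M')$, then $\dim M=\dim M'$ and there is a finite smooth covering map $M'\to M$.
\end{theorem}

\begin{theorem}
Let $M,M'$ be manifolds as above.
\begin{enumerate}
\item $E(\Diff_0(M))\le_BE(\Diff_0(M'))$ iff $\Diff_0(M)$ is topologically isomorphic to a closed subgroup of $\Diff_0(M')$.
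\item If $E(\Diff(M))\le_BE(\Diff(M'))$, then $\dim M\le\dim M'$, and in case of equality $M'$ is a finite smooth cover of $M$.
\item If $M$ is simply connected, then $E(\Diff(M))\sim_BE(\Diff(M'))$ iff $M$ and $M'$ are diffeomorphic.
\end{enumerate}
Statements {\rm(2)} and {\rm(3)} also hold with $\Diff_0$ in place of $\Diff$.
\end{theorem}

\begin{proof}
(1) follows from Theorem~\ref{rigid} and Lemma~\ref{diff}. In either version of (2), we have $E(\Diff_0(M))\le_BE(\Diff(M'))$. So $\Diff_0(M)$ embeds in $\Diff(M')$, necessarily into $\Diff_0(M')$, and Theorem~\ref{hurtado} applies. For (3), bireducibility gives equal dimensions by (2), so $M'$ covers $M$. A connected smooth cover of a simply connected manifold is diffeomorphic to it. The converse is clear.
\end{proof}

\begin{question}
Does $E({\rm Homeo}(M))$ determine the dimension of $M$?
\end{question}

\section{Simple locally compact groups}

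\begin{lemma}\label{simple}
Every $Q\in\mathcal S$ is normally connected. If $Q$ has a compact open subgroup with compact normalizer, then $Q$ is full.
\end{lemma}

\begin{proof}
The conjugates of a neighborhood generate a nontrivial open normal subgroup, which must be $Q$. So the subgroups generated by finitely many of these conjugates form a directed open cover of $Q$. One of them contains a compact generating set.

Let $K$ be a compact open subgroup with compact normalizer, and let $(g_n)$ be central. Since $K$ is compact and open, $g_nKg_n^{-1}\subseteq K$ for large $n$. The kernel of the modular function is a closed normal subgroup containing $K$, so $Q$ is unimodular. Hence $g_nKg_n^{-1}=K$ for large $n$, and $(g_n)$ is relatively compact. Its cluster points lie in the center of $Q$. The center is trivial, as otherwise $Q$ would be abelian and its proper open subgroups would be normal. So $g_n\to1_Q$.
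\end{proof}

For instance, the group of type-preserving automorphisms of a regular tree of finite degree at least $3$ is in $\mathcal S$ \cite{Ti}. It is full, because vertex stabilizers are their own normalizers.

By a {\it simple algebraic group} over a non-archimedean local field $\K$ we mean a group $\mathbf G(\K)^+$. Here $\mathbf G$ is an adjoint, absolutely simple, $\K$-isotropic algebraic group, and $\mathbf G(\K)^+$ is generated by the $\K$-points of the unipotent radicals of its parabolic $\K$-subgroups. The basic example is $\PSL_n(\K)$ for $n\ge2$. We use the following known facts.
\begin{itemize}
\item $\mathbf G(\K)^+$ is closed in $\mathbf G(\K)$, non-discrete, non-compact, compactly generated and abstractly simple. In characteristic $0$ it is open in $\mathbf G(\K)$. See \cite[Chapter I, \S\S1.5 and 2.3]{Ma}.
\item Every proper open subgroup of $\mathbf G(\K)^+$ is compact (Tits and Prasad \cite{Pr}).
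\end{itemize}
By Lemma~\ref{simple}, these groups are full members of $\mathcal S$. They are also linear over $\K$.

\begin{lemma}\label{central}
Let $Q\in\mathcal S$, and let $\pi:G'\to Q$ be a continuous surjective homomorphism from a Polish group. Let $S:G'\to N/L$ be a continuous homomorphism satisfying Theorem~\ref{main}(2). If $S(g_n)\to1$, then $(\pi(g_n))$ is central in $Q$. In particular, $\ker(S)\subseteq\ker(\pi)$.
\end{lemma}

\begin{proof}
Call a sequence $(g_n)$ in $G'$ {\it null} if $S(g_n)\to1$. Null sequences form a group, which is closed under passing to subsequences and under conjugation by elements of $G'$. So the set $Z$ of all limits $\lim_n\pi(g_n)$, for $(g_n)$ null, is a normal subgroup of $Q$.

The map $\pi$ is open. So by Theorem~\ref{main}(2), each compact open subgroup $K$ of $Q$ has an open subgroup $K'$ such that, for every null sequence $(g_n)$,
\begin{equation}\label{equi}
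\pi(g_n)K'\pi(g_n)^{-1}\subseteq K\quad\mbox{for all large }n.
\end{equation}
Fix $K\ne Q$. Then $qK'q^{-1}\subseteq K$ for all $q\in\overline Z$. If $\overline Z=Q$, the conjugates of $K'$ would generate an open normal subgroup inside $K$, which is impossible. So $Z$ is trivial, and in particular $\ker(S)\subseteq\ker(\pi)$.

Let $Q'$ be the set of $f\in Q$ such that $\pi(g_n)f\pi(g_n)^{-1}\to f$ for every null sequence $(g_n)$. This is a normal subgroup of $Q$. Let $f\in K'$ and let $(g_n)$ be null. The commutators $\pi(g_n)f\pi(g_n)^{-1}f^{-1}$ form the image of a null sequence, and they eventually lie in the compact set $K$. Their cluster points belong to $Z$, so they tend to $1_Q$. Thus $K'\subseteq Q'$, and hence $Q'=Q$. Since \eqref{equi} is available for every $K$, the sequence $(\pi(g_n))$ is central.
\end{proof}

\begin{theorem}[Rigid Theorem for simple groups]\label{rigid2}
Let $G\in\mathcal S$ be full and let $H$ be a Heine--Borel Polish group. The following are equivalent:
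\begin{enumerate}
\item $E(G)\le_BE(H)$.
\item There are a closed subgroup $N$ of $H$ and a continuous surjective homomorphism $\pi:N\to G$ with compact kernel and a stable section $h:G\to N$.
\end{enumerate}
If $H$ is residually linear, they hold iff $G$ is topologically isomorphic to a closed subgroup of $H$.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. By Lemma~\ref{simple}, case (A) of Theorem~\ref{main} applies and gives $N,L,S,h$. By fullness and Lemma~\ref{central} for the identity map of $G$, $S(g_n)\to1$ implies $g_n\to1_G$. So $S$ is a topological isomorphism onto its image, which is both closed and dense. Hence $G\cong N/L$. If $H$ is residually linear, then $L$ is trivial, which proves the last assertion.

Let $\pi:N\to G$ be the quotient map followed by $S^{-1}$. Then $\pi(h(b))=b$ for $b\in D$. Suppose $b_n\in D$ and $b_n\to g\in G$. By stability, $h(b_n)h(b_{n'})^{-1}\to1_H$ as $n,n'\to\infty$. The map $\pi$ is proper, since $L$ is compact, so $(h(b_n))$ has a cluster point and therefore converges. Thus $h$ extends to a continuous section on $G$. The extension is stable by continuity.

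$(2)\Rightarrow(1)$. It suffices to reduce $E(G)$ to $E(N)$. Put $L=\ker(\pi)$, and define
$$\theta(x)(n)=h[x(0),\dots,x(n)].$$
Then $\pi(\theta(x)(n))=x(n)$, so $\theta(x)E(N)\theta(y)$ implies $xE(G)y$.

Conversely, suppose $x(n)y(n)^{-1}\to g$, and put $w_n=\theta(x)(n)\theta(y)(n)^{-1}$. For $n\ge m$ we have
$$\theta(x)(n)=\ell_m\,h[x(m),\dots,x(n)],\qquad\theta(y)(n)=c_m\,h[gy(m),\dots,gy(n)],$$
where $\ell_m=\theta(x)(m)h(x(m))^{-1}\in L$ and $c_m=\theta(y)(m)h(gy(m))^{-1}$. Let $V$ be a neighborhood in $N$. Since $x(k)(gy(k))^{-1}\to1_G$, stability gives an $m$ such that $w_n\in\ell_mVc_m^{-1}$ for all $n\ge m$. Then $w_nw_{n'}^{-1}\in\ell_mVV^{-1}\ell_m^{-1}$ for $n,n'\ge m$. As $L$ is compact, it follows that $w_nw_{n'}^{-1}\to1_N$. Moreover $\pi(w_n)\to g$ and $\pi$ is proper, so $(w_n)$ has a cluster point. Hence $(w_n)$ converges.
\end{proof}

\begin{remark}
For $G\in\mathcal S$ not assumed to be full, the same argument shows that $E(G)\le_BE(H)$ gives a continuous injective homomorphism $G\to N/L$, with $N$ closed in $H$ and $L$ compact.
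\end{remark}

\begin{theorem}
Let $G,H$ be simple algebraic groups over non-archimedean local fields $\K,\K'$.
\begin{enumerate}
\item $E(G)\le_BE(H)$ iff $G$ is topologically isomorphic to a closed subgroup of $H$.
\item If both fields have characteristic $0$, then $E(G)\sim_BE(H)$ iff $G\cong H$. In particular, $E(\PSL_n(\K))\sim_BE(\PSL_m(\K'))$ iff $n=m$ and $\K\cong\K'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) is a special case of Theorem~\ref{rigid2}. For (2), suppose $E(G)\sim_BE(H)$, and let $\K,\K'$ be finite extensions of $\Q_p,\Q_q$. Then $G$ is a $p$-adic Lie group and $H$ is a $q$-adic Lie group, and each is isomorphic to a closed subgroup of the other. If $p\ne q$, a continuous homomorphism from a locally pro-$p$ group to a locally pro-$q$ group has open kernel. So $p=q$.

Closed subgroups of $p$-adic Lie groups are Lie subgroups, and continuous homomorphisms between them are analytic \cite[Part II, Chapter V]{Se}. Hence $G$ and $H$ have the same dimension over $\Q_p$, and the copy of $G$ in $H$ is open. It is not compact, so it equals $H$ by the theorem of Tits and Prasad.

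For the last assertion, recall that for infinite fields an isomorphism $\PSL_n(\K)\cong\PSL_m(\K')$ forces $n=m$ and an isomorphism of the fields \cite{SW}. Field isomorphisms between $p$-adic fields are continuous.
\end{proof}

It is shown in \cite{DZ2} that $P(\omega)/{\rm Fin}$ embeds into the relations $E(G)$ with $G$ compact, connected and abelian. Here is a counterpart below $=^+$.

\begin{corollary}
For a set $A$ of primes, let $G_A$ be the restricted product of the groups $\PSL_2(\Q_p)$, $p\in A$, relative to the subgroups $\PSL_2(\Z_p)$. Then $E(G_A)\le_BE(G_B)$ iff $A\subseteq B$.
\end{corollary}

\begin{proof}
If $A\subseteq B$, then $G_A$ is a closed subgroup of $G_B$. Conversely, suppose $E(G_A)\le_BE(G_B)$, and let $p\in A$. The group $G_B$ is locally compact and residually linear, so $\PSL_2(\Q_p)$ embeds in it by Theorem~\ref{rigid2}. Thus $\PSL_2(\Q_p)$ has a nontrivial continuous homomorphism to $\PSL_2(\Q_q)$ for some $q\in B$. By simplicity its kernel is not open, so $p=q$.
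\end{proof}

\begin{theorem}
Let $G,H$ be Polish groups such that $H$ is locally compact and $E(G)\le_BE(H)$. Then $H$ involves every full $Q\in\mathcal S$ that $G$ involves.
\end{theorem}

\begin{proof}
Passing to a closed subgroup of $G$, we may assume that there is a continuous surjective homomorphism $\pi:G\to Q$. Take $D,V_0,U_0$ as in case (B) of Theorem~\ref{main}. The set $\pi(U_0)$ is open, $\pi(D)$ is dense, and $Q$ is normally connected. So finitely many sets $g^{-1}U_0g$ with $g\in D$ generate a subgroup $G'$ with $\pi(G')=Q$.

Let $S:G'\to N/L$ be given by Theorem~\ref{main}. By Lemma~\ref{central} and fullness, $S(g_n)\to1$ implies $\pi(g_n)\to1_Q$. So $S(g)\mapsto\pi(g)$ is a well-defined continuous homomorphism from the dense subgroup $S(G')$ onto $Q$. It extends continuously to $N/L$, and this gives a continuous homomorphism of $N$ onto $Q$.
\end{proof}

We finish by showing that the compact kernel in Theorem~\ref{rigid2} is necessary.

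\begin{example}\label{example}
Let $G=\PSL_2(\Q_5)$. We construct a locally compact Polish group $H$ such that $E(G)\le_BE(H)$ and every homomorphism $G\to H$ is trivial.

Choose $\iota\in\Z_5$ with $\iota^2=-1$, and put $w={\rm diag}(\iota,-\iota)$, so that $w^2=-I$. Let $K$ be the kernel of $\SL_2(\Z_5)\to\SL_2(\Z/5\Z)$. The group $\langle w\rangle$ has order $4$, normalizes $K$ and meets it trivially. So it acts freely on the right on the countable set $Y=\SL_2(\Q_5)/K$. Call its orbits {\it blocks}. The group $G$ acts on the left on $\bar Y=Y/\{\pm I\}$, with open stabilizers.

Let $H$ be the closed subgroup of ${\rm Sym}(Y)\times G$ consisting of the pairs $(\sigma,g)$ such that $\sigma$ commutes with the right action of $w$ and induces $g$ on $\bar Y$. The projection $\pi:H\to G$ is onto, and its kernel is a product of copies of $\{\pm I\}$, one for each block. So $H$ is locally compact.

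For a block $B$, let $\bar B$ be its image in $\bar Y$. Every $w$-equivariant bijection $\bar B\to\bar B'$ lifts to a $w$-equivariant bijection $B\to B'$. Fix one lift of each, lifting identity maps to identity maps. For $g\in G$, let $\sigma_g$ act on each block $B$ by the chosen lift of $g|\bar B$, and put $h(g)=(\sigma_g,g)$.

This section is stable. Indeed, suppose $U$ fixes $\bar B$ pointwise, and let $a,a'\in G^n$ be $U$-close. Put $a_0=a_0'=1_G$. Then $a_i^{-1}$ and $a_i'^{-1}$ agree on $\bar B$ for each $i$. So $a_{i-1}^{-1}a_i$ and $a_{i-1}'^{-1}a_i'$ agree on $a_i^{-1}\bar B$, and their images under $h$ agree on the block above it. Hence $h[a']h[a]^{-1}$ fixes $B$ pointwise, and its image under $\pi$ is $a_n'a_n^{-1}\in U$. Applying this to finitely many blocks at once gives stability. By Theorem~\ref{rigid2}, $E(G)\le_BE(H)$.

Let $\bar w$ be the image of $w$ in $G$. If $(\sigma,\bar w)\in H$, then $\sigma$ sends the point $K\in Y$ to $K\cdot w^{\pm1}$. So $\sigma^2$ sends it to $K\cdot w^2\ne K$, and $\bar w$ does not lift to an involution of $H$. Every involution of $G$ comes from a matrix with eigenvalues $\pm\iota$, and is therefore conjugate to $\bar w$. So no involution of $G$ lifts to an involution of $H$.

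Now suppose that $\varphi:G\to H$ is a nontrivial homomorphism. Since $G$ is simple and nonabelian while $\ker(\pi)$ is abelian, $\pi\circ\varphi$ is injective. Then $\pi(\varphi(\bar w))$ is an involution which lifts to the involution $\varphi(\bar w)$. This is a contradiction.
\end{example}

The homomorphism of Theorem~\ref{main} is controlled only up to central sequences, so the following problems remain open here. Such sequences in simple locally compact groups are studied by Caprace and Monod \cite{CaM}.

\begin{question}
Does Theorem~\ref{rigid2} hold for all $G\in\mathcal S$?
\end{question}

\begin{question}
Is $E(\SL_2(\Q_p))$ Borel reducible to $E(\PSL_2(\Q_p))$?
\end{question}

\end{document}
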